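\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,parskip}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\def\co{\colon\thinspace}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Rk}{\mathcal{R}_{K\ge 0}}
\newcommand{\Mk}{\mathcal{M}_{K\ge 0}}
\newcommand{\GG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Escaping souls and disconnected moduli spaces]{Escaping souls and disconnected moduli spaces of nonnegatively curved metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \it Mathematics Subject Classification.\rm\ Primary 53C20.}
\keywords{Nonnegative curvature, soul, moduli space, Sharafutdinov retraction.}

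\begin{abstract}
We compare the souls of complete metrics of nonnegative sectional curvature that converge smoothly on compact sets, with no assumption on the normal bundles. Along a subsequence, all the souls and the soul of the limit can be isotoped into one deformation retract of smaller dimension. This gives invariants of connected components of the moduli space in codimension three and in every even codimension $\ge 4$. In particular, the moduli space of $\sph^7\times\RR^3$ is disconnected, and that of $\sph^4\times\sph^3\times\RR^4$ has infinitely many components.
\end{abstract}

\maketitle

\section{Motivation and results}

Let $V$ be an open connected manifold. We write $\Rk(V)$ for the set of its complete metrics of nonnegative sectional curvature, topologized by smooth convergence on compact sets, and $\Mk(V)=\Rk(V)/\Diff(V)$ for the moduli space. Each metric in $\Rk(V)$ has a {\em soul}, a closed totally convex submanifold whose normal bundle has total space diffeomorphic to $V$~\cite{CG72}. All souls in $V$ are homotopy equivalent, so they have the same codimension.

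Components of $\Mk(V)$ are usually told apart by comparing the souls of nearby metrics. The existing arguments~\cite{KPT05, BKS11} require these souls to stay within bounded distance of each other. This is automatic if $V$ is {\em indecomposable}, i.e., if the normal sphere bundle of a soul has no section. In that case the soul varies continuously~\cite{BFK17}, which is how Belegradek and Gonz\'alez-\'Alvaro~\cite{BG20} separate metrics with a common soul. Souls of codimension one are handled by the splitting theorem.

For general $V$ the diffeomorphism type of the soul is known to be locally constant in the much finer topology of uniform convergence~\cite[Theorem 1.5]{BKS11}; see~\cite{GAZ18, Geo26} for later uses of this fact. Whether the same is true in $\Rk(V)$ was left open in~\cite[Remark 2.2]{BKS11}. It is the topological part of the continuity problem raised in~\cite{BG20}. The gap affects the basic examples of non-unique souls, such as $\sph^7\times\RR^3$ and $\sph^4\times\sph^3\times\RR^4$. We know of no earlier result that separates components of $\Mk(V)$ for a simply-connected $V$ whose soul has codimension $\ge 3$ and a nowhere zero normal field.

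There are two difficulties. The souls of a convergent sequence may leave every compact set, and there is no lower bound on their volume. The following theorem allows both.

\begin{theorem}\label{thm: main}
Let $g_i\to g$ in $\Rk(V)$, and let $S_i$, $S$ be souls of $g_i$, $g$. After passing to a subsequence there is a properly embedded boundaryless submanifold $N\subset V$ such that
\begin{enumerate}[\upshape(a)]
\item the inclusion $N\to V$ is a homotopy equivalence,
\item $N$ is either compact or disjoint from $S$, so that $\dim N<\dim V$,
\item $S$ and every $S_i$ are ambiently isotopic in $V$ to submanifolds of $N$,
\item if $\dim N\le\dim S+2$, then $N$ is diffeomorphic to the total space of a vector bundle over $S$, and also of one over each $S_i$.
\end{enumerate}
\end{theorem}

Thus nearby souls are subject to the topological restrictions of a smaller codimension. This is decisive in codimension three, the first one in which non-diffeomorphic simply-connected manifolds of dimension $\ge 5$ can have diffeomorphic products with a Euclidean space.

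\begin{theorem}\label{thm: cd3}
Suppose $V$ is simply-connected and has a soul of dimension $\ge 5$ and codimension $\le 3$. If two metrics lie in the same connected component of $\Mk(V)$, then their souls differ by connected sum with a homotopy sphere, and hence are homeomorphic. If $H^2(V)=0$, the souls are diffeomorphic.
\end{theorem}

In even codimension we get an invariant that can take infinitely many values.

\begin{theorem}\label{thm: even}
Suppose $V$ has a soul of codimension $2m+2$ with $m\ge 1$. For $g\in\Rk(V)$ let $\wp(g)\in H^{4m}(V;\QQ)$ be the class that restricts to the $m$th Pontryagin class of the normal bundle of a soul of $g$. Then $\wp(g)$ does not depend on the soul, and $\wp$ is locally constant on $\Rk(V)$.
\end{theorem}

Here are the applications to moduli spaces.

\begin{theorem}\label{thm: examples}
\textup{(a)} $\Mk(\sph^7\times\RR^3)$ has at least $15$ connected components.\newline
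\textup{(b)} $\Mk(\sph^4\times\sph^l\times\RR^4)$ has infinitely many connected components for every $l\ge 3$.\newline
\textup{(c)} $\Mk\big((\sph^2)^{2m}\times\sph^{2m+1}\times\RR^{2m+2}\big)$ has infinitely many connected components for every $m\ge 1$.
\end{theorem}

For the uniform topology, (b) is contained in~\cite[Corollary 1.6]{BKS11}. Our results do not fully answer the question in~\cite{BKS11}. Local constancy of the diffeomorphism type of the soul remains open in codimension $\ge 4$, and in lower codimension outside the last case of Theorem~\ref{thm: cd3}. We make no claim about the induced metrics on the souls.

To prove Theorem~\ref{thm: main} we use the Sharafutdinov retractions $V\to S_i$, which are visible near $S$ even when $S_i$ is far away. A soul construction inside a limit of convex sets yields an $N$ to which their horizontal distributions are nearly tangent. The retractions therefore restrict to submersions on large compact parts of $N$, and it remains to find sections of these submersions. For this we need homotopies in $S_i$ whose tracks have uniformly bounded length.

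Families of paths can be shortened once the geometry of the manifold is fixed, by Gromov~\cite{Gr78}, or once short loops are known to contract through short loops, by Nabutovsky and Rotman~\cite{NR13}; see also~\cite{BMW25}. We adapt Gromov's general position argument. The extra ingredient is that a Lipschitz map of degree one from a fixed manifold supplies the required control on loops, however collapsed $S_i$ may be.

\subsection*{Structure of the paper}
Section~\ref{sec: short} treats short homotopies and involves no curvature. The submanifold $N$ is built in Section~\ref{sec: convex}, and the souls are moved into it in Section~\ref{sec: sections}. Theorems~\ref{thm: main}(d), \ref{thm: cd3} and~\ref{thm: examples}(a) are proved in Section~\ref{sec: cd3}, and the remaining results in Section~\ref{sec: even}.

\section{Short homotopies}\label{sec: short}

In this section $X$ is a fixed closed simply-connected Riemannian manifold of dimension $n\ge 2$, and $f\co X\to Y$ is a smooth $L$-Lipschitz homotopy equivalence to a closed Riemannian manifold. A quantity is {\em controlled\,} if it is bounded in terms of $X$ and $L$ alone. For example, the diameter of $Y$ is controlled because $f$ is onto. The {\em tracks\,} of a homotopy $\Gamma$ are the paths $\Gamma(q,\cdot)$.

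\begin{prop}\label{prop: short}
For each $r$ there is $\ell_r=\ell_r(X,L)$ with the following property. Let $Q$ be a compact manifold of dimension $r$, and let $\Gamma\co Q\times[0,1]\to Y$ be a smooth homotopy that is stationary on $\partial Q$. Then there is a Lipschitz homotopy between the same two maps that is stationary on $\partial Q$ and has all tracks of length $\le\ell_r$.
\end{prop}

Paths are parametrized by $[0,1]$, and $\bar\tau$ is the reverse of $\tau$. Families of paths are assumed Lipschitz in all variables, and a family has {\em speed} $\le R$ if each of its paths is $R$-Lipschitz. We write $\tau\sim_R\tau'$ if $\tau$, $\tau'$ are homotopic with fixed endpoints through a family of speed $\le R$. It will be important that $\sim_R$ is transitive with no loss in $R$.

\begin{lemma}\label{lem: fold}
Let $\alpha\co\RR\to Y$ be a curve, and let $\theta\co[0,1]\to\RR$ be piecewise linear with $\theta(0)=\theta(1)$. If $\tau_u$ is a family of speed $\le R$ of paths from a fixed point to $\alpha(\theta(u))$, then $\tau_0\sim_{3R}\tau_1$.
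\end{lemma}
\begin{proof}
Subdividing $[0,1]$ and using transitivity, we may assume that $\theta-\theta(0)$ does not change sign, say $\theta\ge\theta(0)$. Let $c$ be a maximum point of $\theta$. The rectangle $[0,c]\times[c,1]$ is covered by the polyhedra $\{\theta(u)\le\theta(v)\}$ and $\{\theta(u)\ge\theta(v)\}$. Each of them contains a boundary arc from $(0,1)$ to $(c,c)$. By the Mayer--Vietoris sequence these two corners are joined by a piecewise linear path in $\{\theta(u)=\theta(v)\}$; this is the mountain climbing theorem. Along that path the concatenation $\tau_u\bar\tau_v\tau_1$ is defined, and therefore
\[
\tau_0\sim_{3R}\tau_0\bar\tau_1\tau_1\sim_{3R}\tau_c\bar\tau_c\tau_1\sim_{3R}\tau_1.\qedhere
\]
\end{proof}

Triangulate $Y$ smoothly and so finely that straight segments in simplices have speed $\le 1$. Let $\Lambda\subset Y$ be the dual $(n-2)$-skeleton. Straight segments give a locally Lipschitz deformation retraction of $Y\setminus\Lambda$ onto the $1$-skeleton, of speed $\le 1$.

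Do the same in $X$, and fix a null-homotopy of its $1$-skeleton. Since a generic loop misses the dual skeleton, there is $w=w(X)$ such that every smooth loop in $X$, however long, has a free null-homotopy whose tracks have speed $\le w$.

\begin{lemma}\label{lem: loops}
Every loop in $Y$ of controlled speed is $\sim_R$ equivalent to a constant loop for a controlled $R$.
\end{lemma}
\begin{proof}
After a small perturbation the loop is a smooth map $\alpha\co\RR/\ZZ\to Y$ transverse to $f$. We also view $\alpha$ as a periodic curve on $\RR$. The set $\{(t,x):\alpha(t)=f(x)\}$ is a closed $1$-manifold. Since $f$ has degree $\pm1$, its components can be oriented so that their degrees over $\RR/\ZZ$ add up to $1$.

Parametrize a component of degree $d\ne 0$ as $(\theta(u)\bmod 1,\,x(u))$ with $\theta(0)=0$ and $\theta(1)=d$. Applying $f$ to a null-homotopy of the loop $x$ gives a family $\kappa_u$ of speed $\le Lw$ of paths from a fixed point to $\alpha(\theta(u))$, with $\kappa_0=\kappa_1$. The paths $\bar\kappa_0\kappa_u$ start at $\alpha(0)$. Precede and follow them by the contraction of $\bar\kappa_0\kappa_0$. The result is a family of speed $\le 2Lw$ that begins and ends with the constant path, and whose endpoint travels $d$ times around $\alpha$.

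Now run through the paths $\alpha|_{[0,t]}$ with $t$ decreasing from $1$ to $0$, and then through the families just constructed, one after another. We get a family $\tau_u$ of controlled speed of paths from $\alpha(0)$ to $\alpha(\theta(u))$, where $\tau_0=\alpha$, $\tau_1$ is constant, and $\theta(0)=\theta(1)=1$. Appending short arcs of $\alpha$ makes $\theta$ piecewise linear, and Lemma~\ref{lem: fold} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: short}]
Join a basepoint $b\in Y$ to each vertex by a shortest geodesic. Lemma~\ref{lem: loops}, applied to one triangle for each edge, extends these geodesics to a null-homotopy of the $1$-skeleton of controlled speed. Hence there is a locally Lipschitz map $\Phi\co(Y\setminus\Lambda)\times[0,1]\to Y$ with $\Phi(y,0)=y$ and $\Phi(y,1)=b$ whose tracks have speed $\le R$, with $R$ controlled.

Perturb $\Gamma$ on $\Int Q\times(0,1)$ so that the map
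\[
(q,t_0,\dots,t_r)\mapsto(\Gamma(q,t_0),\dots,\Gamma(q,t_r)),\qquad 0<t_0<\dots<t_r<1,\quad q\in\Int Q,
\]
is transverse to the products of open simplices of $\Lambda$. This is possible by multijet transversality. The domain has dimension $2r+1$, and the products have codimension $\ge 2r+2$. So each track over $\Int Q$ meets $\Lambda$ at most $r$ times in $(0,1)$.

Therefore $Q$ has a finite open cover $\{U_j\}$ of multiplicity $\le r+1$, with sets $T_j\subset[0,1]$ of at most $r+2$ points and numbers $\epsilon_j\in(0,1]$, for which the following holds. Let $I_j$ be the open $\epsilon_j$-neighborhood of $T_j$ in $[0,1]$. Then for $q\in U_j$
\begin{itemize}
\item $I_j$ contains $0$, $1$ and every $t$ with $\Gamma(q,t)\in\Lambda$,
\item the restriction of $\Gamma(q,\cdot)$ to $I_j$ has length $\le 1$.
\end{itemize}
Tracks near $\partial Q$ are short, so we can also take $T_j=\{\frac12\}$ and $\epsilon_j=1$ whenever $U_j$ meets $\partial Q$.

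Choose Lipschitz functions $\chi_j\co Q\to[0,1]$ supported in $U_j$ with $\max_j\chi_j\equiv1$, and set
\[
h(q,t)=\min_j\big(\operatorname{dist}(t,T_j)-\epsilon_j+2-2\chi_j(q)\big).
\]
Then $h<0$ on the boundary of $Q\times[0,1]$, and $\Gamma$ maps the compact set $\{h\ge0\}$ into $Y\setminus\Lambda$. Let $\lambda$ be a Lipschitz constant of $\Phi(\Gamma(q,t),s)$ on $\{h\ge 0\}\times[0,1]$. For $M\ge\max(1,\lambda)$ define
\[
\Gamma'(q,t)=
\begin{cases}
\Gamma(q,t)&\text{if }h(q,t)\le 0,\\
\Phi\big(\Gamma(q,t),\min\{1,Mh(q,t)\}\big)&\text{if }h(q,t)\ge 0.
\end{cases}
\]
This is a Lipschitz homotopy that agrees with $\Gamma$ on the boundary of $Q\times[0,1]$.

Fix $q$. The terms with $\chi_j(q)=0$ are $\ge 1$. Thus where $h(q,\cdot)<1$ it is the minimum of at most $(r+1)(r+2)$ functions of the form $|t-t_0|+\mathrm{const}$. The part of the track with $h\le0$ has length $\le r+1$. The part with $h\ge 1/M$ is constant. The remaining part occupies time $\le 2(r+1)(r+2)/M$ and has speed $\le MR+\lambda$. So we can take $\ell_r=r+1+2(r+1)(r+2)(R+1)$.
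\end{proof}

\section{Convex sets and horizontal geodesics}\label{sec: convex}

Let $S$ be a soul of $g\in\Rk(V)$. We use the following facts.

\begin{enumerate}[(1)]
\item The soul construction gives an increasing family of compact sets that starts at $S$, exhausts $V$, and is continuous in the Hausdorff metric. Each of these sets is the image of a $1$-Lipschitz retraction of $V$ homotopic to the identity~\cite{CG72, Sh77, Yi88}.
\item There is only one $1$-Lipschitz retraction $P\co V\to S$~\cite{Pe94}. It is a smooth Riemannian submersion, and some diffeomorphism identifies it with the projection of the normal bundle of $S$~\cite[Corollaries 4 and 7]{Wi07}.
\item The {\em dual leaf\,} of a point is the set reached from it by $P$-horizontal curves. The dual leaves form a singular Riemannian foliation, so a geodesic perpendicular to one leaf is perpendicular to every leaf it meets~\cite[Theorems 2 and 3]{Wi07}.
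\item Call a closed set $A\subset V$ {\em convex\,} if any two of its points are joined by a shortest geodesic that lies in $A$. Then $A$ is a topological manifold whose interior is smooth and totally geodesic. If $\partial A\neq\emptyset$, the distance to $\partial A$ is concave along geodesics in $A$~\cite[Theorems 1.6 and 1.10]{CG72}.
\end{enumerate}

\begin{lemma}\label{lem: saturated}
Let $\rho\co V\to C$ be a $1$-Lipschitz retraction homotopic to the identity of $V$. Then $C$ is convex, and the distance to $C$ is constant along $P$-horizontal curves.
\end{lemma}
\begin{proof}
Convexity follows by applying $\rho$ to a shortest geodesic. The map $\iota=P\rho|_S$ is $1$-Lipschitz and homotopic to the identity. Hence it is onto, and so is an isometry of $S$. By (2) we get $\iota^{-1}P\rho=P$. Then $\iota=P\rho\rho|_S=\iota P\rho|_S=\iota^2$, so that $\iota$ is the identity and $P\rho=P$.

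If $c$ is a horizontal curve that starts in $C$, then $\rho c$ has the same initial point and projection, and is no longer than $c$. Thus $\rho c$ is horizontal, and $\rho c=c$. This shows that $C$ is a union of dual leaves. A shortest geodesic from $y\notin C$ to $C$ is then perpendicular to the dual leaf of its endpoint. By (3) it is perpendicular to all horizontal vectors at $y$, and the first variation formula finishes the proof.
\end{proof}

From now on $g_i\to g$, the souls $S_i$, $S$ are as in Theorem~\ref{thm: main}, and $P_i$, $P$ are the retractions in (2). We assume $\dim S>0$, since otherwise $N$ can be a point. Metric notions refer to $g$ unless stated otherwise. Since $g$ is complete, the distance functions $d_i$ of $g_i$ converge to that of $g$ uniformly on compact sets.

Let $\GG\subset TV$ consist of the unit vectors that are $P$-horizontal, or are limits of $P_i$-horizontal vectors along a subsequence. This is a closed set.

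\begin{prop}\label{prop: N}
After passing to a subsequence there is a properly embedded boundaryless submanifold $N\subset V$ that satisfies \textup{(a)} and \textup{(b)} of Theorem~\ref{thm: main}, and such that every vector of $\GG$ based at a point of $N$ makes angle $\le\frac\pi6$ with $N$.
\end{prop}
\begin{proof}
{\em Step 1: a limit convex set.} If $d_i(S_i,S)\le1$ for infinitely many $i$, pass to these $i$ and put $C_i=S_i$. Otherwise, for large $i$ choose a member $C_i$ of the family (1) for $g_i$ with $d_i(C_i,S)=1$. In both cases the retractions $\rho_i\co V\to C_i$ have fixed points within bounded distance of $S$. Along a subsequence they converge to a $1$-Lipschitz retraction $\rho\co V\to C$, and $d_i(\cdot,C_i)$ converges to the distance to $C$. Define $\GG$ using this subsequence.

For large $i$ the maps $\rho|_S$ and $\rho_i|_S$ are homotopic. So $\rho$ is homotopic to the identity, and $C\to V$ is a homotopy equivalence. In the first case $C$ is compact, because $S_i=P_i(S)$ has bounded diameter. In the second case $C$ is disjoint from $S$.

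Call a set {\em invariant\,} if it contains every complete geodesic whose initial vector lies in $\GG$ and is based in the set. Lemma~\ref{lem: saturated}, applied to $g$ and to each $g_i$, shows that $C$ is convex and invariant.

{\em Step 2: reducing the dimension.} Among the convex invariant subsets of $C$ whose inclusion into $V$ is a homotopy equivalence, choose a set $A$ of least dimension. If $\partial A=\emptyset$, put $N=A$. By invariance $\GG$ is tangent to $N$, and we are done.

Suppose $\partial A\ne\emptyset$. Let $M$ be the interior of $A$, and let $\delta$ be the distance to $\partial A$. A nonnegative concave function on $\RR$ is constant. Hence $\delta$ is constant along the geodesics in $A$ with initial vector in $\GG$.

We claim that $\delta$ has no maximum. Otherwise its maximum set $A'$ is convex, invariant, and of smaller dimension. As in Sharafutdinov's construction, the gradient flow of $\delta$ on $M$ is $1$-Lipschitz and deformation retracts $M$ onto $A'$. Compactness of $A$ is not needed here, because the distance from a flow line to each point of $A'$ is nonincreasing. Since $M\to A$ is a homotopy equivalence, this contradicts the choice of $A$. In particular, $A$ is noncompact, so we are in the second case of Step 1.

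{\em Step 3: a level set.} Let $\partial\delta(y)\subset T^*_yM$ be the superdifferential of $\delta$. It is compact, convex, and upper semicontinuous in $y$, and the derivative of $\delta$ in a direction $v$ is the minimum of $\omega(v)$ over $\omega\in\partial\delta(y)$. The vectors of $\GG$ at $y\in M$ are tangent to $M$. By Step 2 every $\omega\in\partial\delta(y)$ vanishes on them.

The function
\[
\lambda(y)=\sup_{z\in M}\frac{\delta(z)-\delta(y)}{1+d(y,z)}
\]
is continuous and positive. By concavity, the direction $v$ from $y$ to a suitable $z$ satisfies $\omega(v)>\lambda(y)/2$ for all $\omega\in\partial\delta(y)$. This condition is open, and convex in $v$. So there is a smooth vector field $Z$ on $M$ with $|Z|\le1$ and $\omega(Z)>\lambda/2$ for all $\omega\in\partial\delta$. Along a trajectory $y(t)$ of $Z$, for every $z\in M$ and almost every $t$,
\[
\frac{d}{dt}\delta(y(t))\ge\frac{\delta(z)-\delta(y(t))}{2\big(1+d(y(0),z)+|t|\big)}.
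\]
The sets $\{\delta\ge\epsilon\}$, $\epsilon>0$, are closed in $V$, and $\int dt/(1+|t|)$ diverges at both ends. It follows that on each maximal trajectory $\delta$ increases through the whole interval $(0,\sup\delta)$.

Let $\mathcal O\subset T^*M$ be the set of covectors $\omega$ with $\omega(Z)>2|\omega(v)|$ for all $v\in\GG$ at the same point. It is open, fiberwise convex, and contains $\partial\delta$. In small enough charts, mollifications of $\delta$ have differentials in compact subsets of $\mathcal O$. Patching them by a partition of unity we get, for any $\epsilon>0$, a smooth function $\tilde\delta$ on $M$ with $|\tilde\delta-\delta|<\epsilon$ and $d\tilde\delta\in\mathcal O$.

Choose $\epsilon$ and $c$ with $\epsilon<c<\sup\delta-\epsilon$, and put $N=\tilde\delta^{-1}(c)$. This is a smooth hypersurface of $M$ that is closed in $V$. Every trajectory of $Z$ crosses $N$ exactly once and transversally, so $N$ is a deformation retract of $M$. Finally, $|d\tilde\delta(v)|\le\frac12|d\tilde\delta|$ for $v\in\GG$, which is the angle estimate.
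\end{proof}

\section{Moving the souls}\label{sec: sections}

Fix $N$ as in Proposition~\ref{prop: N}. Its induced metric is complete.

\begin{lemma}\label{lem: connection}
The map $P|_N$ is a fiber bundle with contractible fibers. For each compact $K\subset N$ and all large $i$, the map $P_i|_N$ is a submersion near $K$, and has there a connection whose horizontal lifts are at most twice as long as their projections.
\end{lemma}
\begin{proof}
Let $v$ be a $P_i$-horizontal vector based near $K$, and let $v^\top$ be its $g_i$-orthogonal projection to $TN$. For large $i$ the angle estimate gives $2|v^\top|^2\ge|v|^2$ with respect to $g_i$. The adjoint of $dP_i|_{TN}$ sends $dP_i(v)$ to $v^\top$. So $dP_i|_{TN}$ is onto, and its right inverse of least norm has norm $\le\sqrt2$. This right inverse is the required connection.

The same argument applies to $P$ on all of $N$. By completeness $P|_N$ is a fiber bundle, and its fibers are contractible because it is a homotopy equivalence.
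\end{proof}

Choose a smooth section $s\co S\to N$ of $P|_N$. The maps $f_i=P_is\co S\to S_i$ are homotopy equivalences with a common Lipschitz constant.

\begin{lemma}\label{lem: lifting}
For each $r$ and each compact $K\subset N$ there is a compact $K'\subset N$ such that the following holds for all large $i$. Let $Q$ be a disk of dimension between $1$ and $r$, and let $\phi\co Q\to S_i$ be continuous. Then every $P_i$-lift $\psi_0\co\partial Q\to K$ of $\phi|_{\partial Q}$ extends to a $P_i$-lift $Q\to K'$ of $\phi$.
\end{lemma}
\begin{proof}
In this proof {\em bounded\,} means bounded independently of $i$, $\phi$ and $\psi_0$.

By the splitting theorem~\cite{CG71} the universal covers of $S$ and $S_i$ are Riemannian products $X\times\RR^e$ and $Y_i\times\RR^e$, where $X$, $Y_i$ are closed and simply-connected. Write the lift of $f_i$ as $(f_i',f_i'')$. Then $f_i'(\cdot,0)\co X\to Y_i$ is a homotopy equivalence with bounded Lipschitz constant. So Proposition~\ref{prop: short} holds in $Y_i$ with bounded constants; this is trivially true if $X$ is a point.

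Fix a finite index subgroup $\ZZ^e\le\pi_1(S)$. By Bieberbach's theorem it acts on both Euclidean factors as a lattice of translations. Let $A_i$ be the linear isomorphism that matches the two lattices. It has bounded norm by the Lipschitz bound on $f_i$. Hence the $\ZZ^e$-invariant map $f_i''(x,u)-A_iu$ has bounded oscillation. Adding a constant to $A_i$, we get an invertible affine map such that $|f''_i(x,u)-A_iu|$ is bounded.

Fix a smooth homotopy from the identity of $N$ to $sP$. Let $K_1\subset N$ be a compact set that contains $s(S)$ and the tracks through $K$. Since $Q$ is a disk, we can lift all maps to the universal covers; write $\phi=(\phi',\phi'')$.

Extend $\psi_0$ over a thin collar of $\partial Q$ by the fixed homotopy. Extend it over the remaining disk as $s\chi$, where $\chi=(\chi',\chi'')$ maps into $X\times\RR^e$. As $f_i$ is a homotopy equivalence, we can choose $\chi$ so that the resulting map $\psi$ has $P_i\psi$ homotopic to $\phi$ rel $\partial Q$. On the collar, $P_i\psi$ and $\phi$ are at bounded distance. So $|A_i\chi''-\phi''|$ is bounded on the boundary of the inner disk. Since $A_i$ is invertible and balls are convex, we can change $\chi''$ rel boundary so that this bound holds on the whole inner disk. Now the $\RR^e$-components of $P_i\psi$ and $\phi$ are at bounded distance, and $\psi$ projects into $K_1$.

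We next shorten the homotopy from $P_i\psi$ to $\phi$. Replace its $\RR^e$-component by the linear homotopy. Approximate its $Y_i$-component by a smooth homotopy stationary on $\partial Q$, apply Proposition~\ref{prop: short}, and join the ends to the original maps by short geodesics. After projecting to $S_i$ we have a homotopy from $P_i\psi$ to $\phi$ whose tracks are uniformly Lipschitz and have length at most a bounded number $\ell$. Each track over $\partial Q$ goes along a path and returns along the same path.

Let $K'$ be the closed $2\ell$-neighborhood of $K_1$ in $N$. For large $i$, lift the tracks by the connection of Lemma~\ref{lem: connection}, starting at $\psi$. The lifts stay in $K'$ and vary continuously, and those over $\partial Q$ return to their starting points. Their endpoints give the required map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}\textup{(a)--(c)}]
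Only (c) remains. Triangulate $S_i$. Since $f_i$ is onto, the vertices lift to $s(S)$. Apply Lemma~\ref{lem: lifting} inductively over the skeleta, which enlarges the compact set $\dim S$ times. For all large $i$ we get a section $\sigma_i\co S_i\to N$ of $P_i|_N$ with image in a compact set $K_0$ that does not depend on $i$. By Lemma~\ref{lem: connection} we may take $\sigma_i$ to be smooth.

By fact (2), $s$ and $\sigma_i$ are sections of vector bundles with total space $V$ and zero sections $S$ and $S_i$. Hence their images are ambiently isotopic to $S$ and $S_i$.
\end{proof}

\section{Codimension three}\label{sec: cd3}

Put $a=\dim N-\dim S$. If $a=0$, then $s$ and $\sigma_i$ are diffeomorphisms onto $N$. Suppose that $a$ is $1$ or $2$. The fibers of $P|_N$ are then diffeomorphic to $\RR^a$. Since $\Diff(\RR^a)$ deformation retracts to $O(a)$, the bundle $P|_N$ is a vector bundle with zero section $s$.

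In codimension two we still have to show that $\sigma_i(S_i)$ is unknotted in $N$. For this we use a theorem of Meigniez~\cite[Corollary 31]{Me02}: a surjective submersion all of whose fibers are diffeomorphic to $\RR^a$ is a locally trivial bundle.

\begin{lemma}\label{lem: fill}
For each compact $K\subset N$ there is a compact $K^+\subset N$ such that for all large $i$ there is an open set $O\subset N$, with $K\subset O\subset K^+$, on which $P_i$ is a vector bundle over $S_i$ with zero section $\sigma_i$.
\end{lemma}
\begin{proof}
For $b\in S_i$ let $F_b=N\cap P_i^{-1}(b)$. By Lemmas~\ref{lem: connection} and~\ref{lem: lifting} there are relatively compact open sets $U_0\subset U_1\subset U_2\subset U_3$ in $N$, with $K\cup K_0\subset U_0$, that have the following properties for large $i$. The map $P_i$ is a submersion on $U_3$, and every sphere of dimension $\le2$ in $F_b\cap U_j$ is null-homotopic in $F_b\cap U_{j+1}$.

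Let $A_b\subset G_b$ be the components of $F_b\cap U_1$ and $F_b\cap U_2$ that contain $\sigma_i(b)$. Then $F_b\cap U_0\subset A_b$. Also $G_b$ is not compact. Otherwise it would be a component of $F_b\cap U_3$, and hence a closed curve or surface with $\pi_1=\pi_2=0$. If $a=1$, put $O_b=A_b$, which is an open interval.

If $a=2$, every simple closed curve in $A_b$ is null-homotopic in the noncompact surface $G_b$, so it bounds a unique disk there. Let $O_b$ be the union of the interiors of these disks. Consider a compact connected subsurface $A'\subset A_b$. One of the disks bounded by its boundary circles contains $A'$, for otherwise they would cap $A'$ off to a closed surface. Exhausting $A_b$ by such subsurfaces, we see that $O_b$ contains $A_b$ and is an increasing union of disks. Thus $O_b$ is diffeomorphic to $\RR^2$.

Compact paths and disks in a fiber of a submersion can be moved to all nearby fibers. Hence $O=\bigcup_bO_b$ is open, and $K\subset O\subset U_2$. By Meigniez's theorem $P_i|_O$ is a bundle with fiber $\RR^a$, so it is a vector bundle with zero section $\sigma_i$.
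\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}\textup{(d)}]
Apply Lemma~\ref{lem: fill} twice. For large $i$ we get compact sets $E\subset D\subset E'\subset D'$ in $N$, each in the interior of the next. Here $E$, $E'$ are disk bundles of $P|_N$, and $D$, $D'$ are closed tubular neighborhoods of $\sigma_i(S_i)$.

Let $W_1$, $W_2$, $W_3$ be the cobordisms between consecutive boundaries. By uniqueness of tubular neighborhoods, $W_1W_2$ and $W_2W_3$ are products. Use the product structures to identify $\partial E'$ with $\partial E$ and $\partial D'$ with $\partial D$. Then $W_1\cong W_1W_2W_3\cong W_3$, so $W_2W_1$ is a product too. Mazur's swindle gives
\[
N\cong E\,(W_1W_2)(W_1W_2)\cdots= D\,(W_2W_1)(W_2W_1)\cdots\cong\Int D,
\]
and $\Int D$ is the total space of a vector bundle over $S_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: cd3}]
The space $\Rk(V)$ is metrizable, and a $\Diff(V)$-invariant locally constant function on it descends to a locally constant function on $\Mk(V)$. So it suffices to compare $S_i$ with $S$ along some subsequence of any convergent sequence $g_i\to g$.

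By Theorem~\ref{thm: main} we have $a\le2$. Multiplying $N$ by $\RR^{2-a}$ we get plane bundles over $S$ and $S_i$ with diffeomorphic total spaces. The rest is the topological content of~\cite[Theorem 1.9]{BKS11}, and we recall the argument. Choose disk bundles $E\subset\Int D$ over $S$ and $S_i$ in the common total space. As above, the cobordism $W_1$ between their boundaries is invertible, and hence is an h-cobordism.

Collapsing $W_1$ to $\partial E$ gives a homotopy equivalence $(D,\partial D)\to(E,\partial E)$. The self-equivalences of the circle deformation retract to $O(2)$. Therefore this map is homotopic, as a map of pairs, to a linear bundle map over a homotopy equivalence $f\co S_i\to S$. Making the homotopy transverse to the zero section gives a normal cobordism between $f$ and the identity of $S$. By simply-connected surgery $S_i$ is the connected sum of $S$ with a homotopy sphere.

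If $H^2(V)=0$, both plane bundles are trivial. Then $W_1$ has fundamental group $\ZZ$, so it is a product. Passing to infinite cyclic covers gives $S\times\RR\cong S_i\times\RR$. Thus $S$ and $S_i$ are h-cobordant, and hence diffeomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: examples}\textup{(a)}]
There are $15$ unoriented diffeomorphism types of homotopy $7$-spheres, and all of them admit metrics of $K\ge0$~\cite{GZ00, GKS20}. Their products with $\RR^3$ are all diffeomorphic to $\sph^7\times\RR^3$, see~\cite[Section 1]{BKS11}. By Theorem~\ref{thm: cd3} the product metrics lie in different components.
\end{proof}

\section{Even codimension}\label{sec: even}

In this section cohomology is rational unless stated otherwise. A {\em core\,} of a boundaryless manifold is a closed submanifold whose inclusion is a homotopy equivalence. We view bundles over a core as bundles over the ambient manifold. The next lemma is a version of the classical fact that the top Pontryagin class depends only on the sphere bundle up to fiber homotopy.

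\begin{lemma}\label{lem: top class}
Let $B$ be an orientable core of codimension $a$ in a connected orientable manifold $N$, with normal bundle $\mu$. Then $p_{\lfloor a/2\rfloor}(\mu)\in H^*(N)$ does not depend on $B$.
\end{lemma}
\begin{proof}
The class $[B]$ generates the top nonzero integral homology group of $N$. So its Poincar\'e dual $U\in H^a_c(N)$ is independent of $B$ up to sign. If $a$ is even, $p_{a/2}(\mu)$ is the square of the Euler class, which is the image of $U$ in $H^a(N)$. The case $a=1$ is trivial.

Let $a=2j+1\ge3$, and consider the $H^*(N)$-algebra $\mathcal E=\varinjlim H^*(N\setminus K)$, where $K$ runs over compact sets. The map $H^*(N,N\setminus B)\to H^*_c(N)$ is Poincar\'e dual to $H_*(B)\to H_*(N)$, so it is an isomorphism. By the five lemma and excision, $H^*(N\setminus B)$ maps isomorphically both to $\mathcal E$ and to the cohomology of the sphere bundle of $\mu$.

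Thus $\mathcal E$ is a free $H^*(N)$-module with basis $1$, $x$, where $x$ is the Euler class of the vertical tangent bundle of the sphere bundle. We have $x^2=p_j(\mu)$, and the coboundary of $x$ is $\pm2U$. Any class with such a coboundary has the form $\pm x+y$ with $y\in H^{2j}(N)$, and its square lies in $H^*(N)$ only if $y=0$. So $\pm x$, and with it $p_j(\mu)$, is determined by $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: even}]
Let $\nu$, $\nu_i$ be the normal bundles of $S$, $S_i$. It suffices to show that $p_m(\nu_i)=p_m(\nu)$ in the setting of Theorem~\ref{thm: main}; constant sequences of metrics then give independence of the soul. Rational cohomology injects into that of a finite cover, so we may assume that $V$, $N$ and the souls are orientable.

Let $\eta$ be the normal bundle of $N$ in $V$. Let $\mu$, $\mu_i$ be the normal bundles in $N$ of the cores given by Theorem~\ref{thm: main}(c). Then $\nu\cong\mu\oplus\eta$ and $\nu_i\cong\mu_i\oplus\eta$. If $N$ is compact, then $\mu$ and $\mu_i$ have rank zero, and we are done.

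Otherwise $N$ is disjoint from $S$. The image in $H^*(V)$ of the Thom class of $N$ then vanishes on $S$, and hence is zero. So $\eta$ has zero Euler class. Let $a$ and $b$ be the ranks of $\mu$ and $\eta$, so that $a+b=2m+2$. If both are odd, the Whitney formula gives
\[
p_m(\nu)=p_{(a-1)/2}(\mu)\,p_{(b-1)/2}(\eta).
\]
If both are even, then $p_{b/2}(\eta)=e(\eta)^2=0$, and
\[
p_m(\nu)=p_{a/2}(\mu)\,p_{b/2-1}(\eta).
\]
The same formulas hold for $\nu_i$ and $\mu_i$, and Lemma~\ref{lem: top class} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: examples}\textup{(b)}]
Let $V=\sph^4\times\sph^l\times\RR^4$. The normal bundle of a soul has rank $4$. Its class $p_1$ is locally constant by Theorem~\ref{thm: even}, and its class $p_2$ is determined by $V$ by Lemma~\ref{lem: top class}. By the Whitney formula, the souls of any two metrics in one component of $\Mk(V)$ are related by a homotopy equivalence that preserves rational Pontryagin classes.

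By the surgery exact sequence~\cite{Wa99}, closed simply-connected manifolds of dimension $\ge5$ that are related in this way fall into finitely many diffeomorphism types. On the other hand, $V$ has infinitely many pairwise non-homeomorphic souls~\cite[Theorem 1.1]{BKS11}.
\end{proof}

The metrics for (c) are modeled on those in~\cite{Be03, KPT05, BKS11}. The use of self-maps of the base to remove torsion obstructions comes from~\cite{KPT05}.

\begin{proof}[Proof of Theorem~\ref{thm: examples}\textup{(c)}]
Put $k=2m+2$ and $B=(\sph^2\times\sph^2)^m$. Let $x_j$, $y_j$ be the standard generators of $H^2(B;\ZZ)$. For an integer $t>0$ let $\xi_t^\pm$ be the sum of a trivial plane bundle and the $m$ plane bundles with Euler classes $t(x_j\pm y_j)$. Then $\xi_t^\pm$ has rank $k$ and zero Euler class, and
\[
p(\xi_t^\pm)=\prod_j(1\pm2t^2x_jy_j),\qquad p(\xi_t^+\oplus\xi_t^-)=1.
\]
Let $V_t$ be the total space of the pullback of $\xi_t^+$ to the sphere bundle $S(\xi_t^-)$. It is the quotient of $(\sph^3)^{2m}\times\sph^{k-1}\times\RR^k$ by a free isometric torus action. So it has a complete metric $g_t$ of $K\ge0$ with soul $S(\xi_t^-)$. Since $S(\xi_t^-)\to B$ has a section, $\wp(g_t)$ is $(2t^2)^m$ times a primitive integral class.

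Divisibility is preserved by diffeomorphisms. By Theorem~\ref{thm: even} it therefore suffices to show that $V_t\cong B\times\sph^{k-1}\times\RR^k$ for infinitely many $t$.

Let $\varphi_t\co B\to B$ be the product of degree $t$ maps of the spheres, so that $\xi_{tu}^\pm=\varphi_u^*\xi_t^\pm$. The map $\varphi_t$ multiplies $H^{2j}(B)$ by $t^j$ for any coefficients. By obstruction theory, a map from $B$ to a simply-connected space with finite homotopy groups becomes null-homotopic after precomposition with some $\varphi_t$. We use this twice.

First, let $BSG_k$ be the classifying space for oriented $\sph^{k-1}$-fibrations. As $k$ is even, the homotopy fiber of the Euler class $BSG_k\to K(\ZZ,k)$ has finite homotopy groups. So for some $t$ both sphere bundles $S(\xi_t^\pm)$ have fiber homotopy trivializations.

Their join trivializes the sphere bundle of $\xi_t^-\oplus\xi_t^+$, and defines a class $\zeta\in[B,G/O]$. The Pontryagin classes of $\zeta$ vanish, and the homotopy fiber of the map $G/O\to\prod_jK(\ZZ,4j)$ given by these classes has finite homotopy groups. So after replacing $t$ by a multiple, and pulling back the trivializations, we get $\zeta=0$. The same then holds for all multiples of $t$.

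Coning off the trivializations gives a homotopy equivalence of disk bundles
\[
D(\xi_t^-)\times_BD(\xi_t^+)\to B\times D^k\times D^k
\]
whose normal invariant is the pullback of $\zeta$, and hence is trivial. Its restriction
\[
S(\xi_t^-)\times_BD(\xi_t^+)\to B\times\sph^{k-1}\times D^k
\]
to a piece of the boundary is a homotopy equivalence of pairs, again with trivial normal invariant. The target and its boundary are simply-connected. By Wall's $\pi$-$\pi$ theorem~\cite[Theorem 3.3]{Wa99} and the h-cobordism theorem, the domain and the target are diffeomorphic. The interior of the domain is $V_t$.
\end{proof}

\end{document}
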